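\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Empty bins for general branching processes]{Empty bins for general branching processes:\\ an exact criterion for the Robert--Simatos limit\\ and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert and Simatos showed that when exponential balls are thrown into the intervals between the split times of a Yule process, the rescaled indices of the empty bins converge to a mixed Poisson process. They left open the extension to other branching processes and other ball distributions. We give a necessary and sufficient condition for their limit law in two classes: Crump--Mode--Jagers processes with an exponentially bounded reproduction density, and Bellman--Harris processes with an arbitrary lifetime density and finite offspring variance. The condition involves the children of a single individual. The balls may have exponential or heavy tails. When the condition fails, other exponents and limits appear. For gamma lifetimes of shape $\gamma$ and exponential balls of rate $\rho$, the first empty bin has index of order $n^{1/(\rho+\max(2,1/\gamma))}$.
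\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results}
Cut the half-line into bins at the birth times of a branching process, and throw $n$ independent balls with density $b$. Robert and Simatos \cite[Theorem 2]{RS} treated the Yule process with $b(t)=\rho e^{-\rho t}$. They proved that the indices of the empty bins, divided by $(\rho n)^{1/(\rho+2)}$, converge to the Cox (mixed Poisson) process with intensity
\begin{equation}\label{RS}
W^{-\rho}x^{\rho+1}\,dx ,
\end{equation}
where $W$ is the limit of the normalised population size. Deterministic bins with power-law probabilities were treated in \cite{SRG}.

Section 6 of \cite{RS} proposes two extensions, to general branching processes and to general ball distributions. It notes that the proof relies on the independence of a split time and the next spacing, which already fails for Bellman--Harris processes. The closest general result is H\"arnqvist's local Poisson limit \cite{H}. It describes typical spacings, which are of order $1/N$ near the $N$th birth. The first empty bins come instead from the smallest of the first $N$ spacings, which are of order $1/N^2$ or less, and a local limit gives no information about these. I know of no later work on either extension. This paper carries out both.

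\subsection{The model}
Consider a Crump--Mode--Jagers process. Each individual has children at the ages given by an independent copy of a simple point process $\xi=\{X_1<X_2<\cdots\}$ on $(0,\infty)$, finite or infinite. The ancestor is born at an independent time $t_0\ge0$. We assume that $\xi$ has intensity $\mu(dx)=f(x)\,dx$, and choose the time unit so that the Malthusian parameter is $1$:
\[
\int_0^\infty e^{-x}f(x)\,dx=1 .
\]
Throughout, the process belongs to one of two classes.
\begin{itemize}
\item[(A)] $f(x)\le Ce^{\beta x}$ for some $\beta\in[0,1)$, and $\E[\hat\xi\log^+\hat\xi]<\infty$, where $\hat\xi=\sum_ie^{-X_i}$. The dependence between siblings is arbitrary.
\item[(B)] $\xi$ consists of $\nu$ independent copies of a variable $Y$ with an arbitrary density, where $\nu$ is independent of them and $\E\nu^2<\infty$. Here we put $\beta=0$.
\end{itemize}
Class (B) describes the split times of a Bellman--Harris process with lifetime $Y$ and offspring number $\nu$. Indeed, regard each split as an individual, whose children are the splits of the particles it creates.

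The birth times $t_0<t_1<\cdots$ are a.s.\ distinct. Let $Z(t)$ count those in $[0,t]$. Then $e^{-t}Z(t)\to W$ a.s., and $W>0$ a.s.\ on survival (see Section \ref{prelim}). Write $\P^*$ for $\P$ conditioned on survival.

Bin $i\ge1$ is $(t_{i-1},t_i]$. The balls are independent of the branching process, and their density $b:(0,\infty)\to(0,\infty)$ satisfies, for some $\rho\ge0$,
\begin{equation}\label{ball}
b(t+s)/b(t)\longrightarrow e^{-\rho s}\qquad(t\to\infty,\ s\in\R).
\end{equation}
Exponential and gamma densities have $\rho>0$. Power-law, lognormal and stretched exponential densities have $\rho=0$. For a scale $N=N_n\to\infty$, put
\[
\cN_n=\sum_{i\ge1}\delta_{i/N}\,\one\{\text{bin $i$ is empty after $n$ balls}\}.
\]
Convergence of $\cN_n$ is in distribution, for the vague topology on $[0,\infty)$.

\subsection{Results}
Put $X_0=0$ and $D_i=X_i-X_{i-1}$. Let $E_i$ be standard exponential variables, independent of each other and of $\xi$. Define
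\[
\theta(h)=\inf\{X_i: i\ge1,\ D_i\le hE_i\},\qquad q(h)=\E e^{-\theta(h)},
\]
with $\inf\emptyset=\infty$. Thus $\theta(h)$ is the right end of the first empty bin when the bins are cut by a single family and the balls form a Poisson process of rate $1/h$.

\begin{thm}\label{main}
Let $N\to\infty$ satisfy $N^2\sim n\,b(\log N)$. Under $\P^*$, the process $\cN_n$ converges to the Cox process with intensity \eqref{RS} if and only if both of the following hold:
\begin{itemize}
\item[(C1)] for every $d>0$, a.s.\ no two points of $\xi$ are at distance $d$;
\item[(C2)] $q(h)=o(\sqrt h)$ as $h\downarrow0$.
\end{itemize}
In that case the convergence is joint with $W$, and the index $i_n$ of the first empty bin satisfies
\[
\P^*(i_n>xN)\longrightarrow\E^*\exp\Big(-\frac{W^{-\rho}x^{\rho+2}}{\rho+2}\Big).
\]
\end{thm}

Since $b\circ\log$ is regularly varying, the scale $N$ exists and is asymptotic to a regularly varying function of $n$ of index $1/(\rho+2)$ \cite[Theorem 1.5.12]{BGT}. The theorem of \cite{RS} is the case where $\xi$ is a unit Poisson process and $b$ is exponential. For $\rho=0$ the limit is Poisson and does not involve $W$, as suggested for power-law balls in \cite[Section 6]{RS}.

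Neither condition can be dropped. Let $V,V'$ be independent and uniform on $(0,1)$. After a change of time unit, $\{V,V+1\}$ and $\{V,V+V'^2\}$ are in class (A). The first fails only (C1), and the second fails only (C2).

In class (B), let $m=\E\nu$, $m_2=\E\nu(\nu-1)$ and, with $Y'$ an independent copy of $Y$,
\[
r(h)=m\,\E[e^{-Y};\,Y\le h]+m_2\,\E[e^{-Y};\,0<Y-Y'\le h].
\]

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] The limit \eqref{RS} holds in class \textup{(A)} whenever the second factorial moment measure of $\xi$ has a density bounded by $Ce^{\beta(x+y)}$.
\item[(b)] It holds for every supercritical Bellman--Harris process with bounded lifetime density and $\E[\nu\log^+\nu]<\infty$.
\item[(c)] In class \textup{(B)} it holds if and only if $r(h)=o(\sqrt h)$. In particular, it holds if the lifetime density is in $L^2$.
\end{enumerate}
\end{cor}

Part (a) covers Poisson reproduction in class (A). It also covers linear preferential attachment, where an individual with $j$ children gives birth at rate $\beta j+1-\beta$.

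\begin{thm}\label{phase}
In class \textup{(B)}, suppose that $r(h)\sim c_0h^\gamma$ as $h\downarrow0$, with $c_0>0$ and $0<\gamma\le1/2$. Let $N\to\infty$ satisfy $N^{1/\gamma}\sim n\,b(\log N)$. Under $\P^*$, the process $\cN_n$ converges, jointly with $W$, to the Cox process with intensity
\[
\Big(c_0\Gamma(1+\gamma)\,(x/W)^{\gamma\rho}+\one_{\{\gamma=1/2\}}\,W^{-\rho}x^{\rho+1}\Big)\,dx .
\]
\end{thm}

For example, let $Y$ be gamma with shape $\gamma$ and rate $\lambda$. If $\gamma>1/2$, its density is in $L^2$. If $\gamma\le1/2$, the ratio $\P(y<Y\le y+h)/\P(Y\le h)$ is at most $1$ and tends to $0$ for each $y>0$. Hence $r(h)\sim m\lambda^\gamma h^\gamma/\Gamma(1+\gamma)$. With exponential balls, the first empty bin therefore has index of order
\[
n^{1/(\rho+\max(2,\,1/\gamma))}.
\]
The case $\gamma=1/2$ also shows that $L^2$ in Corollary \ref{cor}(c) cannot be replaced by $L^p$ for any $p<2$.

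The proof reveals whole families in the order of birth of their parents, and computes the compensator of the process of close pairs of births. No independence between spacings is used. As in \cite{RS}, the empty bins are then read off from a planar point process.

\section{Preliminaries}\label{prelim}

We use Ulam--Harris labels: $v=wi$ is the $i$th child of $w$. We call $i$ the \emph{rank} of $v$ and write $\bar v=w$. The relation $u\prec v$ means that $u$ is a strict ancestor of $v$, and $S_v$ is the birth time of $v$. The \emph{families} $F_w$ are independent copies of $(X_i,E_i)_i$. For $v=wi$, we write $X_v,D_v,E_v$ for $X_i,D_i,E_i$ in $F_w$, and call $E_v$ the \emph{mark} of $v$. Sums run over individuals that are born. ``Whp'' means with probability tending to $1$ as $n\to\infty$.

\subsection*{Two ways of conditioning}
For a label $p$, let $\cH_p=\sigma(t_0;\ F_w,\ w\not\succeq p)$. Then $F_p$ is independent of $\cH_p$, while $S_u$ and $F_{\bar u}$ are $\cH_p$-measurable whenever $p\not\prec u$. Note that
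\begin{equation}\label{free}
\bar u\ne\bar v\quad\Longrightarrow\quad \bar u\not\prec v\ \text{ or }\ \bar v\not\prec u .
\end{equation}
Since $\xi$ is simple and $\mu$ has a density, it follows that birth times are distinct.

Let $w_k$ be the individual born at $t_k$, and let $\cF_k=\sigma(t_0,F_{w_0},\dots,F_{w_{k-1}})$. Then $w_k$ and $t_k$ are $\cF_k$-measurable, and $F_{w_k}$ is a fresh family independent of $\cF_k$. After extinction, put $t_k=\infty$ and use dummy families. For events $\cA_{n,k}\in\cF_{k+1}$,
\begin{equation}\label{stop}
\P\Big(\bigcup_k\cA_{n,k}\Big)\to0\quad\Longleftrightarrow\quad\sum_k\P(\cA_{n,k}\mid\cF_k)\to0\ \text{ in probability}.
\end{equation}
For ``$\Rightarrow$'', stop the sum at the first event that occurs and take expectations. For ``$\Leftarrow$'', stop it just before it exceeds a fixed $\delta>0$.

\subsection*{Growth}
Let $U=\sum_{k\ge0}\mu^{*k}$. Since $e^{-x}U(dx)$ is a renewal measure, $\E Z(t)\le U[0,t]\le Ce^t$ for all $t$. So, for nonnegative functions $\zeta_i$ of the family,
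\begin{equation}\label{mean}
\E\sum_{v\ne\varnothing,\,S_v\le t}\zeta_v\le Ce^t\,\E\sum_ie^{-X_i}\zeta_i .
\end{equation}

In both classes, $\mu$ is non-lattice, $\int e^{-\beta'x}\mu(dx)<\infty$ for some $\beta'<1$, and $\E[\hat\xi\log^+\hat\xi]<\infty$. Under these hypotheses, Nerman's strong law \cite[Theorem 5.4]{N} and the $x\log x$ theorem \cite{D,N} give the following. Almost surely $e^{-t}Z(t)\to W<\infty$, with $W>0$ exactly on survival. Moreover, if $\sum_i\zeta_i$ is bounded, then
\begin{equation}\label{LLN}
e^{-t}\sum_{v\ne\varnothing,\,S_v\le t}\zeta_v\longrightarrow W\,\E\sum_ie^{-X_i}\zeta_i\qquad\text{a.s.}
\end{equation}
(Use the characteristic $t\mapsto\sum_i\zeta_i\one\{X_i\le t\}$.) Approximation by step functions gives
\begin{equation}\label{LLN2}
e^{-t}\sum_w\chi(S_w-t)\longrightarrow W\int\chi(s)e^s\,ds\qquad\text{a.s.}
\end{equation}
This holds uniformly over $\chi=\chi_0\one_I$, where $I$ is any interval and $\chi_0$ ranges over a bounded equicontinuous set with common compact support. Finally, the event
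\[
\Omega_A=\{Z(t)\le Ae^t\text{ for all }t\}
\]
has probability tending to $1$ as $A\to\infty$.

\subsection*{A Poisson limit lemma}
We say that point processes $\Xi_n$ converge \emph{stably} to the Cox process with intensity $\Lambda$ if
\[
\E\big[He^{-\Xi_n(\phi)}\big]\to\E\big[He^{-\Lambda(1-e^{-\phi})}\big]
\]
for all compactly supported continuous $\phi\ge0$ and all bounded $\cF_\infty$-measurable $H$. This implies joint convergence with $W$, under both $\P$ and $\P^*$. The next lemma is a version of the classical conditional Poisson limit theorem \cite{F,DR}.

\begin{lem}\label{mart}
Let $\pi_{n,k}$ be $\cF_{k+1}$-measurable finite point measures. Let $\phi\ge0$ and $\psi=1-e^{-\phi}$. Suppose that
\begin{enumerate}
\item[(i)] $\sum_k\E[\pi_{n,k}(\psi)\mid\cF_k]\to\Lambda<\infty$ in probability;
\item[(ii)] $\sup_k\P(\pi_{n,k}\ne0\mid\cF_k)\to0$ in probability;
\item[(iii)] whp $|\pi_{n,k}|\le1$ for all $k$;
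\item[(iv)] $|\pi_{n,k}|\le B_{n,k}$, where $B_{n,k}$ is $\cF_k$-measurable and $\sup_kB_{n,k}$ is tight.
\end{enumerate}
Then $\E[H\exp(-\sum_k\pi_{n,k}(\phi))]\to\E[He^{-\Lambda}]$ for every bounded $\cF_\infty$-measurable $H$.
\end{lem}

\begin{proof}
Put $c_{n,k}=\E[1-e^{-\pi_{n,k}(\phi)}\mid\cF_k]$. This differs from the $k$th term in (i) by at most $B_{n,k}\P(|\pi_{n,k}|\ge2\mid\cF_k)$. So \eqref{stop} gives $\sum_kc_{n,k}\to\Lambda$ in probability. By (ii), $\sup_kc_{n,k}\to0$ in probability.

Fix $J$. Let $\mathcal M_{n,k}=\prod_{j<k}e^{-\pi_{n,j}(\phi)}/(1-c_{n,j})$, where we omit all factors from the first $j$ with $c_{n,j}>1/2$ or $\sum_{i\le j}c_{n,i}>J$ onwards. This is a martingale bounded by $e^{2J}$, and it tends to $1$ in probability for each fixed $k$. Hence $\E[H'\mathcal M_{n,\infty}]\to\E H'$ for bounded $\cF_k$-measurable $H'$. By $L^1$ approximation, the same holds for bounded $\cF_\infty$-measurable $H'$.

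Take $H'=He^{-\Lambda}\one\{\Lambda<J\}$. On $\{\Lambda<J\}$, the difference $e^{-\Lambda}\mathcal M_{n,\infty}-\exp(-\sum_k\pi_{n,k}(\phi))$ tends to $0$ in probability. Now let $J\to\infty$.
\end{proof}

\section{Estimates for close pairs}

\begin{lem}\label{qr}
In class \textup{(B)}, put $q_0(h)=\int_0^\infty r(hz)e^{-z}dz$. Then $q\le q_0\le Cq$ on $(0,\infty)$. As $h\downarrow0$,
\[
q(h)\sim\E\sum_ie^{-X_i}\one\{D_i\le hE_i\}\sim q_0(h),
\]
and families in which $D_i\le hE_i$ for two or more $i$ contribute $o(q(h))$ to the middle expression.
\end{lem}

\begin{proof}
List the ages in their i.i.d.\ order $Y_1,\dots,Y_\nu$, relabel the marks accordingly, and put $Y_0=0$. Call $(j,i)$ \emph{short} if $0<Y_i-Y_j\le hE_i$, and give it weight $e^{-Y_i}$. The expected total weight of short pairs is $q_0(h)$. The middle expression lies between $q(h)$ and $q_0(h)$. If there is exactly one short pair, its weight is $e^{-\theta(h)}$. So it suffices to show that short pairs which are not alone in their family have expected weight $o(q_0(h))$.

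We have $m_2>0$ because $m>1$. Dividing a bounded interval into pieces of length $h$ and using Cauchy--Schwarz shows that $r(h)/h$, and hence $q_0(h)/h$, is bounded below for $h\le1$. We may therefore discard the pairs with $E_i>h^{-1/2}$, which have expected weight $O(e^{-1/\sqrt h})$. Put
\[
\omega=\sup_y\P(|Y-y|\le\sqrt h)+e^{-1/\sqrt h},
\]
which tends to $0$.

Let $(j,i)$ be a remaining short pair. Given $\nu,Y_j,Y_i,E_i$, the probability that some short pair involves an index outside $\{0,i,j\}$ is at most $\min(1,\nu^2\omega)$. This case contributes at most $Cq_0(h)\E[\nu^2\min(1,\nu^2\omega)]=o(q_0(h))$.

The only other possibility is that $j\ge1$ and $(0,l)$ is short for some $l\in\{i,j\}$. Then $e^{-Y_i}\le e^{-Y_l}$ and $|Y_i-Y_j|\le\sqrt h$. Conditioning on $(Y_l,E_l)$ bounds this contribution by $2m_2\omega\,\E[e^{-Y};Y\le hE_1]=o(q_0(h))$.

Finally, $q_0\le Cq$ extends to all $h$ because $q_0$ is bounded and $q$ is positive and nondecreasing.
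\end{proof}

Call $v\ne\varnothing$ \emph{$M$-regular} if $f(X_v)\le Me^{\beta X_v}$. In class (A), all these individuals are $M$-regular once $M$ is large.

\begin{lem}\label{dec}
\begin{enumerate}
\item[(a)] Let $\mathcal U$ be a set of individuals born by time $t$, where membership of $u$ is determined by its rank, $S_u$ and the ages in $F_{\bar u}$. Count the pairs $(u,v)$ with $u\in\mathcal U$, $v$ $M$-regular, $S_v\le t$, $\bar v\not\prec u$ and $|S_u-S_v|\le h$. The expectation of this count on $\Omega_A$ is at most $CAMhe^t\,\E|\mathcal U|$.
\item[(b)] Let $h\le1$. Count the pairs $(u,v)$ where $u$ has rank at most $R$, $X_u\le R$, $S_u\le t$, $v$ is $M$-regular, $\bar u\prec\bar v$ and $|S_u-S_v|\le h$. The expectation of this count is at most $C_{M,R}\,he^t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $I_p=\one\{Z(s)\le Ae^s\text{ for all }s\le S_p\}$. This is $\cH_p$-measurable and equals $1$ on $\Omega_A$. We always have $\sum_{S_p\le s}I_p\le Ae^s$, so integration by parts gives
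\[
\sum_{p:\,S_p\le s}I_p\,e^{\beta(s-S_p)}\le\frac{Ae^s}{1-\beta}.
\]
Condition the terms with $\bar v=p$ on $\cH_p$, and then drop the constraint $p\not\prec u$. The expectation is at most
\[
\E\sum_{u\in\mathcal U}\int_{S_u-h}^{(S_u+h)\wedge t}\sum_{p:\,S_p\le s}I_p\,Me^{\beta(s-S_p)}\,ds\le\frac{2AMhe^t}{1-\beta}\,\E|\mathcal U|.
\]

(b) There are at most $Ce^t$ choices of $\bar u$ on average, and at most $R$ choices of $u$ for each. The individual $p=\bar v$ is a descendant of $\bar u$ born by time $S_{\bar u}+R+1$, which leaves at most $U[0,R+1]$ choices on average. Since $p\not\prec u$, conditioning on $\cH_p$ gives a further factor of at most $2hMe^{\beta(R+1)}$.
\end{proof}

Let $\mathcal C(t,h)$ be the set of pairs $(u,v)$ such that
\[
S_v\le t,\qquad 0<S_v-S_u\le hE_v,\qquad u\text{ is neither an ancestor nor a sibling of }v.
\]
The marks are independent of the birth times. So we can bound expected numbers of such pairs by using the fixed distance $hz$ and integrating against $e^{-z}dz$. We call this \emph{averaging over the mark}.

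\begin{lem}\label{irr}
Let $\eta>0$. For all sufficiently large $M$ and all $t,h$, the expected number of pairs in $\mathcal C(t,h)$ with a member that is not $M$-regular is at most $\eta\,(e^{2t}h+e^tq(h))$.
\end{lem}

\begin{proof}
Only class (B) needs a proof. By averaging over the mark and Lemma \ref{qr}, it suffices to prove the bound $\eta(e^{2t}h+e^tr(h))$ for pairs at distance at most $h$.

Let $\mu_M$ be the restriction of $\mu$ to $\{f>M\}$. Its mass $\delta_M$ tends to $0$. Take $L\le M$ with $\delta_L\le1/2$, and put $U_L=\sum_{k\ge0}\mu_L^{*k}$. We use Stone's decomposition \cite{St},
\[
U=U_L+U_L*(\mu-\mu_L)*U .
\]
The second term has density at most $2L\,U[0,x]\le CLe^x$. Consequently
\begin{align*}
U*\mu_M&=U_L*\mu_M+(\text{a measure with density}\le CL\delta_Me^x),\\
U*\mu&=U_L*\mu_L+(\text{a measure with density}\le CLe^x).
\end{align*}

Consider ordered pairs descending from two different children of $w$, these children included, whose first member is not $M$-regular. Their birth times relative to $S_w$ have mean measure
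\[
(m_2/m^2)\,(U*\mu_M)\otimes(U*\mu).
\]
Expand this product. The terms containing one of the two densities give mass at most $CL\delta_Mhe^{2s}$ to $\{x,y\le s,\ |x-y|\le h\}$. Taking $s=t-S_w$ and summing over $w$ gives at most $CL\delta_Mhe^{2t}$.

The remaining terms are $(\mu_L^{*k}*\mu_M)\otimes(\mu_L^{*l}*\mu_L)$ for $k,l\ge0$. The term $k=l=0$ is dominated by the sibling term $\mu_M\otimes\mu$, and so can be omitted. In the others, summing over $w$ gives a factor
\[
\E Z(t-\max(x,y))\le Ce^te^{-(x+y)/2}.
\]
Put $\tilde\mu(dx)=e^{-x/2}\mu(dx)$. For every shift $z$, Cauchy--Schwarz gives
\[
(\tilde\mu\otimes\tilde\mu)\{|x-y-z|\le h\}\le4\sum_j\tilde\mu\big([jh,(j+1)h)\big)^2\le4(\tilde\mu\otimes\tilde\mu)\{|x-y|\le h\}\le Cr(h).
\]
The last inequality follows from the definition of $r$ if $h\le1$, and from $r(1)>0$ otherwise. Thus term $(k,l)$ contributes at most $C\delta_L^{k+l}e^tr(h)$, and these sum to at most $C\delta_Le^tr(h)$. Choose first $L$ and then $M$ large.
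\end{proof}

For $v=w_i$ with $i\ge1$, define the normalised gap
\[
\Delta_v=(t_i-t_{i-1})/E_v .
\]
If $S_v\le t$ and $\Delta_v\le h$, then either $D_v\le hE_v$ or $(w_{i-1},v)\in\mathcal C(t,h)$. Apply \eqref{mean} with $\zeta_i=\one\{X_i=\theta(h)\}$ to get
\begin{equation}\label{kin}
\P(\exists v:\ S_v\le t,\ D_v\le hE_v)\le Ce^tq(h).
\end{equation}
Together with \eqref{free} and Lemmas \ref{dec}(a) and \ref{irr}, this yields, for all $t$ and $h$,
\begin{equation}\label{global}
\P\big(\Omega_A\cap\{\exists v:\ S_v\le t,\ \Delta_v\le h\}\big)\le C_A\big(e^{2t}h+e^tq(h)\big).
\end{equation}

From now on $T=\log N$. The next lemma says that differences of birth times do not concentrate on sets of small Lebesgue measure.

\begin{lem}\label{ac}
Let $\chi_n(t,F)\ge0$ be uniformly bounded measurable functions of a time and a family, with $\delta_n:=\sup_F\int_\R\chi_n(t,F)\,dt\to0$. Then, for every $K$,
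\[
N^{-2}\sum_{u,w:\ S_u,S_w\le T+K}\chi_n(S_w-S_u,F_u)\longrightarrow0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
Call $w$ exceptional if it is the root, if $S_w<T-J$, or if its rank, $X_w$ or $f(X_w)$ exceeds $J$. By \eqref{mean}, the expected number of exceptional $w$ born by $T+K$ is at most $1+\eta_JN$, where $\eta_J\to0$ as $J\to\infty$. Their expected contribution to the sum on $\Omega_A$ is at most $CA(N+\eta_JN^2)$.

Any other $w$ has a parent $p$ born in $[T-2J,T+K]$. The expected number of terms with $p\preceq u$ is at most $CNJ\,U[0,2J+K]$.

If $p\not\preceq u$, then $S_u$ and $F_u$ are $\cH_p$-measurable. So is the event that at most $Ae^KN$ such $u$ are born by $T+K$, and this event contains $\Omega_A$. On it, the terms with parent $p$ have conditional expectation at most $Ae^KNJ\delta_n$. Summing over $p$ gives $CAJ\delta_nN^2$. Let $n$, then $J$, then $A$ tend to infinity.
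\end{proof}

\section{The smallest gaps}

In this section $N\to\infty$, and $\eps=\eps_n>0$ satisfies $N^2\eps\to a\in[0,\infty)$. In particular $N\eps\to0$. We consider two regimes:
\begin{itemize}
\item[(I)] $Nq(y\eps)\to0$ for all $y>0$. Here we put $c=0$.
\item[(II)] The process is in class (B), and $Nq(y\eps)\to cy^\gamma$ for all $y>0$, where $c,\gamma>0$.
\end{itemize}

Fix $M,R\ge1$. A \emph{selection} is a measurable rule, depending only on $\xi$, that picks some of the $M$-regular children with
\[
i\le R,\qquad X_i\le R,\qquad D_i\ge1/R .
\]
It is applied in every family. The \emph{full} selection picks all these children. A selection is \emph{diffuse} if, for every $d>0$, a.s.\ no two selected siblings are at distance $d$. The selected ages have an intensity with a bounded density $g$ supported in $[1/R,R]$. Put
\[
\sigma_R=\int_0^Rze^{-z}dz,\qquad\kappa=\sigma_R\Big(\int e^{-x}g(x)\,dx\Big)^2 .
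\]
For the full selection, $\kappa\to1$ as $R\to\infty$ and then $M\to\infty$. Define point processes on $\R\times[0,\infty)$ by
\[
\Phi_n=\sum_{\substack{u,v\text{ selected}\\ S_u<S_v,\ E_v\le R}}\delta_{(S_v-T,\ (S_v-S_u)/(\eps E_v))},\qquad
\Psi_n=\sum_{v\ne\varnothing}\delta_{(S_v-T,\ D_v/(\eps E_v))}.
\]

\begin{prop}\label{sel}
Fix a diffuse selection.
\begin{enumerate}
\item[(a)] With no assumption on $q$, $\Phi_n$ converges stably to the Cox process with intensity $\kappa aW^2e^{2s}\,ds\,dy$.
\item[(b)] In regime \textup{(II)}, $\Phi_n+\Psi_n$ converges stably to the Cox process with intensity $\kappa aW^2e^{2s}\,ds\,dy+cWe^s\,ds\,d(y^\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi\ge0$ be continuous and supported in $\cB=[-K,K]\times[0,K]$. Put $\psi=1-e^{-\phi}$, $h=RK\eps$ and $T'=T+K+1$, and take $n$ so large that $2h<1/R$.

A \emph{link} is an unordered pair of selected individuals born by $T'$ and within $h$ of each other. Its members have different parents. Every point of $\Phi_n$ in $\cB$ comes from a link. By \eqref{free} and Lemma \ref{dec}(a), the number $\ell$ of links is tight. By Lemma \ref{dec}(b),
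\begin{equation}\label{uncle}
\text{whp no link $\{u,v\}$ has $\bar u\prec v$.}
\end{equation}

\smallskip
\emph{Step 1. Whp no family takes part in two links. In case \textup{(b)}, whp no family both takes part in a link and gives a point of $\Psi_n$ in $\cB$.}

For a label $p$, consider those $w\not\succeq p$ that have a child linked to some $u$ with $p\not\prec u$. In case (b), include also those $w\not\succeq p$ that have a child giving a point of $\Psi_n$ in $\cB$. Let $V_p$ be the set of birth times of all selected children of these $w$. It is $\cH_p$-measurable.

Moreover, $\sup_p|V_p|$ is tight. It is at most $2R\ell$ in case (a). It is at most $2R\ell+R\Psi_n(\cB)$ in case (b), where $\E\Psi_n(\cB)=O(1)$ by \eqref{mean} and Lemma \ref{qr}. Conditioning on $\cH_p$ shows that, for any $J$, the probability that some $p$ born by $T'$ has a selected child within $h$ of $V_p$ is at most
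\[
\P(\sup_p|V_p|>J)+2h\|g\|_\infty J\,\E Z(T').
\]
Since $Nh\to0$, whp there is no such $p$.

Suppose that $\{u,v\}$ and $\{u',v'\}$ are links with $\bar v=\bar v'=w$ and $\bar u\ne\bar u'$. By \eqref{free} we may assume that $p:=\bar u'\not\prec u$. By \eqref{uncle} we may assume that $w\not\succeq p$. Then $S_{v'}\in V_p$, so the selected child $u'$ of $p$ is within $h$ of $V_p$. This has just been excluded. The same argument excludes a link $\{u',v'\}$ for which the family of $\bar v'$ gives a point of $\Psi_n$ in $\cB$.

It remains to exclude two links between the same two families. Given a family $F$, translate a fresh family by $t$. Let $\chi_n(t,F)$ be the probability that there are two distinct pairs, each consisting of a selected point from either family, at distance at most $h$. Then $\chi_n\le2hR\|g\|_\infty$.

Since $2h<1/R$, two such pairs use two distinct points from each family, and the two sibling differences agree to within $2h$. Integrating first in $t$ gives
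\[
\int\chi_n(t,F)\,dt\le2hR^2\sup_d\varpi([d-2h,d+2h]),
\]
where $\varpi$ is the mean measure of differences of distinct selected siblings. This measure is finite and atomless, so the right side is $o(h)$. Lemma \ref{ac}, applied to $\chi_n/h$, gives
\[
\sum_{j<k,\ t_k\le T'}\chi_n(t_k-t_j,F_{w_j})\to0\quad\text{in probability}.
\]
Now \eqref{stop} completes Step 1.

\smallskip
\emph{Step 2. Proof of \textup{(a)}.}
Let $\pi_{n,k}$ consist of the points of $\Phi_n$ in $\cB$ for which the later-born of the two parents is $w_k$. We check the hypotheses of Lemma \ref{mart}.

Step 1 gives (iii). Hypothesis (ii) holds because $\P(\pi_{n,k}\ne0\mid\cF_k)\le2h\|g\|_\infty Z(T')$. For (iv), let $\ell_k\le\ell$ count the links among the children of $w_0,\dots,w_{k-1}$. An interval of length $h$ contains at most $\ell_k+1$ of these children that are selected and born by $T'$. Hence $|\pi_{n,k}|\le2R(\ell_k+1)$.

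For (i), let $u$ be the member of the pair whose parent is born first. The other member is a child of some $w$ with $S_w>S_{\bar u}$, and is born either after or before $u$. A change of variables shows that the sum in (i) equals
\begin{multline*}
\Lambda_n(g)=\eps\sum_{u\text{ selected}}\ \sum_{w:\,S_w>S_{\bar u}}\int_0^K\Big[\int_0^Rze^{-z}\,\psi(S_u+\eps zy-T,y)\,g(S_u-S_w+\eps zy)\,dz\\
+E_u\one\{E_u\le R\}\,\psi(S_u-T,y)\,g(S_u-S_w-\eps E_uy)\Big]dy .
\end{multline*}

Keep the selection fixed, but replace $g$ in this formula by a continuous $\tilde g\ge0$ with compact support in $(0,R+1)$. Put $\tilde G(x)=\int_0^xe^{-s}\tilde g(s)\,ds$ and $\bar\psi(s)=\int\psi(s,y)\,dy$. By \eqref{LLN2}, uniformly over $|S_u-T|\le K+1$ and $|d|\le h$,
\[
\sum_{w:\,S_w>S_{\bar u}}\tilde g(S_u-S_w+d)=e^{S_u}\big(W\tilde G(X_u)+o(1)\big).
\]
Therefore, by \eqref{LLN}, almost surely
\begin{align*}
\Lambda_n(\tilde g)&=N\eps W\sum_{u\text{ selected}}e^{S_u-T}\bar\psi(S_u-T)\big(\sigma_R+E_u\one\{E_u\le R\}\big)\tilde G(X_u)+o(1)\\
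&\longrightarrow aW^2\int e^{2s}\bar\psi(s)\,ds\ \cdot\ 2\sigma_R\int e^{-x}g(x)\tilde G(x)\,dx .
\end{align*}
As $\tilde g\to g$ in $L^1$, the factor after the dot tends to $\kappa$. By a diagonal choice, there are uniformly bounded functions $\tilde g_n\to g$ in $L^1$ such that $\Lambda_n(\tilde g_n)\to\kappa aW^2\int e^{2s}\bar\psi(s)\,ds$ in probability. Finally,
\[
|\Lambda_n(g)-\Lambda_n(\tilde g_n)|\le2h\sum_{S_u,S_w\le T'}\frac1h\int_{-h}^h|g-\tilde g_n|(S_u-S_w+x)\,dx .
\]
This tends to $0$ in probability by Lemma \ref{ac}, because $N^2h$ is bounded. So (i) holds, and (a) follows.

\smallskip
\emph{Step 3. Proof of \textup{(b)}.}
If exactly one child of $w_k$ has $D_v\le K\eps E_v$, and its point of $\Psi_n$ lies in $\cB$, add this point to $\pi_{n,k}$. By \eqref{mean} and Lemma \ref{qr}, the expected number of points of $\Psi_n$ in $\cB$ that are left out is $o(Nq(K\eps))=o(1)$.

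Let $\Pi_n(dx,dy)$ be the law of $(X_i,D_i/(\eps E_i))$, restricted to the event that there is exactly one $i$ with $D_i\le K\eps E_i$. Its total mass tends to $0$ because families are finite. So (ii) and (iv) still hold, and (iii) holds by Step 1. By Lemma \ref{qr},
\[
N\int e^{-x}\,\Pi_n(dx,[0,y])\to cy^\gamma,\qquad0<y\le K .
\]
The sum in (i) increases by $\int\sum_w\psi(S_w+x-T,y)\,\Pi_n(dx,dy)$. By \eqref{LLN2}, uniformly in $y$,
\[
\sum_w\psi(S_w+x-T,y)=Ne^{-x}\Big(W\int\psi(s,y)e^s\,ds+o(1)\Big)\qquad\text{as }T-x\to\infty .
\]
On $\{T-x\le J\}$, the left side is at most $Z(J+K)$ and $Ne^{-x}\le e^J$. This region therefore contributes $o(1)$ to the integrals of both sides. The increase thus converges to $cW\iint\psi(s,y)e^s\,ds\,d(y^\gamma)$, and Lemma \ref{mart} gives (b).
\end{proof}

\begin{prop}\label{gaps}
Assume \textup{(C1)}, and either regime \textup{(I)} or regime \textup{(II)}. Then
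\[
\Xi_n=\sum_{v\ne\varnothing}\delta_{(S_v-T,\ \Delta_v/\eps)}
\]
converges stably to the Cox process with intensity $aW^2e^{2s}\,ds\,dy+cWe^s\,ds\,d(y^\gamma)$.
\end{prop}

\begin{proof}
Use the full selection, which is diffuse by (C1), and keep the notation $K,\cB,h$. Call $(u,v)\in\mathcal C(T+K,K\eps)$ \emph{missed} unless $u$ and $v$ are both selected and $E_v\le R$. We bound the expected number of missed pairs on $\Omega_A$. The constants $C$ below do not depend on $A,M,R$.
\begin{enumerate}
\item Pairs with a member that is not $M$-regular contribute at most $C\eta$ for large $M$, by Lemma \ref{irr}.
\item Regular pairs with $E_v>R$ contribute at most $CAM\int_R^\infty ze^{-z}dz$, by \eqref{free}, Lemma \ref{dec}(a) and averaging over the mark.
\item Consider regular pairs that can be written as $\{x,y\}$ with $x$ unselected and $\bar y\not\prec x$. By Lemma \ref{dec}(a), averaging over the mark and \eqref{mean}, they contribute at most
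\[
CAM\,\E\sum_ie^{-X_i}\one\{i>R\text{ or }X_i>R\text{ or }D_i<1/R\}.
\]
This tends to $0$ as $R\to\infty$.
\item Any other missed pair is regular, is at distance at most $h$, and has an unselected member $x$ with $\bar y\prec x$. By \eqref{free}, $\bar x\not\prec y$. As the pair is not in case (3), $y$ is selected. By Lemma \ref{dec}(b), these pairs contribute $o(1)$ as $n\to\infty$.
\end{enumerate}
Choosing $A$, then $M$, then $R$ large makes $\limsup_n\P(\text{some pair is missed})$ and $1-\kappa$ arbitrarily small.

Suppose that no pair is missed and that no individual is in two links. We claim that $\Xi_n=\Phi_n+\Psi_n$ on $\cB$. Take $v\neq\varnothing$ with $|S_v-T|\le K$.

If some $(u,v)$ belongs to $\mathcal C(T+K,K\eps)$, then it is a link, so $u$ is unique. Also $D_v\ge1/R>K\eps E_v$. Hence $u$ is the immediate predecessor of $v$ in birth order. So $v$ gives the same point to $\Xi_n$ and $\Phi_n$, and no point to $\Psi_n$ in $\cB$.

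Otherwise $v$ gives no point to $\Phi_n$ in $\cB$, and only its ancestors and siblings can be born in $[S_v-K\eps E_v,S_v)$. The latest ancestor or elder sibling is born at $S_v-D_v$. So $v$ contributes equally to $\Xi_n$ and $\Psi_n$ in $\cB$. This proves the claim.

In regime (I), $\Psi_n(\cB)=0$ whp by \eqref{kin}. In both regimes the result now follows from Proposition \ref{sel} and Step 1 of its proof.
\end{proof}

\section{Proofs of the main results}

Throw ball $j$ at the $j$th point $\tau_j$ of an independent unit Poisson process. Given the birth times, the bins receive balls according to independent Poisson processes, with rates $P_i=\int_{t_{i-1}}^{t_i}b>0$. We realise the marks by letting $E_{w_i}/P_i$ be the first arrival time in bin $i$. They are then independent standard exponentials, independent of the birth times, and
\[
\text{bin $i$ is empty after $n$ balls}\quad\Longleftrightarrow\quad\tau_nP_i<E_{w_i}.
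\]

Put $\eps=1/(nb(T))$. Almost surely on survival, $\tau_n\sim n$, $i\sim We^{t_i}$ and $t_i-t_{i-1}\to0$. The convergence in \eqref{ball} is locally uniform \cite[Theorem 1.2.1]{BGT}. So, if $(s,y)=(t_i-T,\Delta_{w_i}/\eps)$, then uniformly over the bins with $|s|\le K$,
\begin{equation}\label{dict}
\frac{\tau_nP_i}{E_{w_i}}=(1+o(1))\,ye^{-\rho s},\qquad\frac iN=(1+o(1))\,We^s .
\end{equation}

\subsection{Sufficiency in Theorem \ref{main}, and Theorem \ref{phase}}
Under the hypotheses of Theorem \ref{main} and (C2), regime (I) holds with $a=1$. Under those of Theorem \ref{phase}, (C1) is automatic. Lemma \ref{qr} and dominated convergence give $q(h)\sim c_0\Gamma(1+\gamma)h^\gamma$. So regime (II) holds with $c=c_0\Gamma(1+\gamma)$ and $a=\one_{\{\gamma=1/2\}}$. In both cases,
\begin{equation}\label{qy}
Nq(y\eps)\le C\sqrt y\qquad(y\ge1).
\end{equation}

The limit in Proposition \ref{gaps} has no point on the boundary of $\{|s|\le K,\ y<e^{\rho s}\}$. Consider the part of $\cN_n$ coming from bins with $|t_i-T|\le K$. By \eqref{dict}, it converges under $\P^*$, jointly with $W$, to the image under $x=We^s$ of the Cox process on $[-K,K]$ with intensity
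\[
\big(aW^2e^{(2+\rho)s}+cWe^{(1+\gamma\rho)s}\big)\,ds .
\]
In the variable $x$ this is $\big(aW^{-\rho}x^{\rho+1}+c(x/W)^{\gamma\rho}\big)dx$, the asserted intensity. It remains to show that the other bins are negligible as $K\to\infty$.

For late bins, note that for fixed $x$,
\[
\limsup_n\P^*\big(Z(T+K)\le xN\big)\le\P^*(We^K\le x)\to0\qquad(K\to\infty).
\]

For early bins we use Potter's bound \cite[Theorem 1.5.6]{BGT}. There is $t^*$ such that $b(t)\ge\frac12b(T)e^{-(T-t)}$ for $t^*\le t\le T$. Only finitely many bins start before $t^*$ or are longer than $1$, and these are eventually all occupied. If $\tau_n\ge n/2$, any other empty bin with $T-j-1<t_i\le T-j$, $j\ge0$, has $\Delta_{w_i}\le4e^{j+2}\eps$. By \eqref{global} and \eqref{qy}, the probability that $\Omega_A$ holds and such a gap exists is at most $C_Ae^{-j/2}$. Sum over $j\ge K$, and let $K$ and then $A$ tend to infinity.

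This proves both convergence statements. The formula for $i_n$ is the void probability of $[0,x]$. \qed

\subsection{Necessity in Theorem \ref{main}}
Assume that $\cN_n$ converges under $\P^*$ to the Cox process $\cN$ with intensity \eqref{RS}. Here $N^2\eps\to1$.

\smallskip
\emph{Proof of \textup{(C1)}.}
Suppose that (C1) fails for some $d>0$. Select the first child $i$ with $X_i+d\in\xi$, provided that it meets the restrictions on a selection. This selection is diffuse because it picks at most one child, and $\kappa>0$ for large $M,R$.

By Proposition \ref{sel}(a), with $\P^*$-probability bounded below there are selected $u,v$ with $S_v\in[T,T+1]$ and $0<S_v-S_u\le R\eps$. This event does not involve the marks. On it, take the first such $v$. Since $S_u+d$ and $S_v+d$ are also birth times, the bins ending at $S_v$ and at $S_v+d$ both have length at most $R\eps$. With conditional probability $e^{-4R}$, both their marks exceed $2R$. By \eqref{dict}, both bins are then empty for large $n$. Their rescaled indices lie in $[W/2,2We^{1+d}]$ and have ratio $e^d+o(1)$.

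So there are $\delta>0$ and a compact interval $I\subset(0,\infty)$ with the following property. For every $\eta\in(0,d)$ and all large $n$, with probability at least $\delta$, the process $\cN_n$ has points $x,x'\in I$ with $|\log(x'/x)-d|\le\eta$. This is a closed condition, so it passes to $\cN$. Letting $\eta\downarrow0$, we find that with positive probability $\cN$ has two points with ratio exactly $e^d$. This is impossible for a Cox process with absolutely continuous intensity.

\smallskip
\emph{Proof of \textup{(C2)}.}
By (C1), the full selection is diffuse. Let $\cN_n'\le\cN_n$ count the empty bins whose right endpoint $v$ has $D_v\ge\sqrt\eps$. Fix $x>0$, and consider the points of $\Phi_n$ in
\[
\{|s|\le K,\ y<(1-\delta)e^{\rho s},\ We^s<(1-\delta)x\}.
\]
By \eqref{dict}, whp each of them gives a point of $\cN_n'$ in $[0,x]$. By Step 1 of Proposition \ref{sel}, whp these points are distinct. Apply Proposition \ref{sel}(a), and then let $\delta\downarrow0$, $K\to\infty$ and $\kappa\to1$. We obtain
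\[
\limsup_n\E^*e^{-\cN_n'[0,x]}\le\E^*e^{-\cN[0,x]}=\lim_n\E^*e^{-\cN_n[0,x]} .
\]
The variables $\cN_n'[0,x]\le\cN_n[0,x]$ are integer-valued and tight. Hence
\begin{equation}\label{same}
\P^*\big(\cN_n'[0,x]\ne\cN_n[0,x]\big)\to0\qquad\text{for every }x.
\end{equation}

Fix $K$. Let $\theta_k$ be $\theta(\eps/2)$ computed in the family $F_{w_k}$, and let $\cA_{n,k}=\{T\le t_k+\theta_k\le T+K\}$. On $\cA_{n,k}$, some $v$ born in $[T,T+K]$ has $D_v\le\eps E_v/2$. By \eqref{dict}, for large $n$ its bin is empty and has rescaled index at most $2We^K$. Also $D_v<\sqrt\eps$ whp, since the probability that an individual born by $T+K$ has a mark of at least $2/\sqrt\eps$ is $O(Ne^{-2/\sqrt\eps})$.

So \eqref{same} gives $\P^*(\bigcup_k\cA_{n,k})\to0$. The same holds under $\P$, because on extinction these events fail for large $n$. Write $Z[s,s']$ for the number of births in $[s,s']$. By \eqref{stop},
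\begin{equation}\label{comp}
\int Z[T-x,\,T-x+K]\ \P(\theta(\eps/2)\in dx)\to0\quad\text{in probability}.
\end{equation}

For all large $K$, with positive probability the process survives, $t_0\le K/2$, and every bin has length at most $K$. On this event $Z[s,s+K]\ge1$ for all $s\ge-K/2$, and $e^{-s}Z[s,s+K]\to W(e^K-1)>0$. Thus $\inf_{s\ge-K/2}e^{-s}Z[s,s+K]>0$, and \eqref{comp} forces
\[
N\,\E\big[e^{-\theta(\eps/2)};\ \theta(\eps/2)\le T+K/2\big]\to0 .
\]
Hence $\limsup_nNq(\eps/2)\le e^{-K/2}$ for all large $K$, so $q(\eps_n/2)=o(\sqrt{\eps_n})$. Regular variation of $N_n$ gives $\eps_{n+1}/\eps_n\to1$. Since $q$ is monotone, (C2) follows. \qed

\subsection{Proof of Corollary \ref{cor}}
Condition (C1) is clear in all three cases.

(a) A first moment bound gives $\P(\theta(h)\le t)\le Ch(1+t)e^{2\beta t}$. Therefore
\[
h^{-1/2}q(h)\le\int_0^\infty e^{-t}\,h^{-1/2}\min\big(1,\,Ch(1+t)e^{2\beta t}\big)\,dt .
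\]
The integrand tends to $0$ and is bounded by $C\sqrt{1+t}\,e^{-(1-\beta)t}$. So (C2) holds.

(b) The process is in class (A), and $h^{-1/2}q(h)\le\E[h^{-1/2}\min(1,Ch\nu^2)]$. The integrand tends to $0$ and is bounded by $C\nu$.

(c) We have $q_0(h)\ge r(h)/e$, and $r$ is bounded. By Lemma \ref{qr} and dominated convergence, (C2) is therefore equivalent to $r(h)=o(\sqrt h)$. If the density of $Y$ is in $L^2$, Cauchy--Schwarz gives $\sup_y\P(y\le Y\le y+h)=o(\sqrt h)$, and hence $r(h)=o(\sqrt h)$. \qed

\end{document}
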